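\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\vac}{\lvert 0_\alpha \rangle}
\newcommand{\av}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short construction of the Sine--Gordon QFT\\ in de~Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the result of Cadamuro, Fr\"ob and Moreira Ferrera that
the perturbative construction of the massless Sine--Gordon model in de~Sitter
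spacetime converges for $\beta^2<4\pi$. It rests on a single estimate for charges
on a circle, which follows from the positivity of a square and takes the place of
the Cauchy determinant. From it we obtain the convergence and unitarity of the
S matrix, a local and de~Sitter covariant Haag--Kastler net, the interacting
vertex operators, and the interacting field with its equation of motion. The
argument admits a larger class of interaction cutoffs, gives a faster rate of
convergence, and needs no condition on the mean of the test function that smears
the field.
\end{abstract}

\section{Introduction}

The massless Sine--Gordon model describes a real scalar field on a two-dimensional
spacetime with volume element $\dd\mu$, through the action
\begin{equation}
\label{eq:action}
S=\int\Big[-\frac12\nabla^\mu\phi\nabla_\mu\phi+2g\cos(\beta\phi)\Big]\dd\mu\,.
\end{equation}
The function $g$ switches the interaction on and off. We work in the regime
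$b\equiv\beta^2/(4\pi)\in(0,1)$, in which normal ordering is the only
renormalization required. In Euclidean signature the expansion in $g$ is that of a
Coulomb gas, and its convergence was shown by Fr\"ohlich~\cite{Fr}. Bahns and
Rejzner~\cite{BR} carried this over to Minkowski spacetime, in the framework of
perturbative algebraic quantum field theory. With Fredenhagen~\cite{BFR} they then
constructed unitary S matrices and the net of local algebras. Equilibrium states of
the massive theory and the stress tensor were studied in Refs.~\cite{BPR,FC}.

Cadamuro, Fr\"ob and Moreira Ferrera~\cite{CFM} constructed the model in de~Sitter
spacetime, in the Fock representations of a family of vacuum-like states $\vac$
that break the boost symmetries. Like the other Lorentzian convergence proofs known
to us, theirs expresses the correlation functions by determinants of Cauchy type.
The interacting field is handled by a second set of estimates, for correlation
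functions with logarithmic insertions.

Our aim is a simpler proof of their results. To state them, let $(\tau,\theta)$ be
the conformal coordinates of Sec.~\ref{sec:geometry}, fix $q$ with
$1/(1-b)<q<\infty$, and let $\cG$ be the space of measurable functions with
\begin{equation}
\label{eq:norm}
\norm{g}\equiv\big\lVert(\sin\tau)^{b-2}g\big\rVert_{L^q(\dd\tau\dd\theta)}<\infty\,.
\end{equation}
It contains all bounded measurable functions of compact support. We prove the
following for every $\alpha>0$ and every real $g\in\cG$.
\begin{enumerate}
\item[(i)] The series for the S matrix $\hat S(g)$ converges strongly on a dense
domain $D$, which contains all coherent vectors $\e^{\ii\hat\phi(f)}\vac$. The sum
extends to a unitary operator, which factorizes causally and is de~Sitter
covariant.
\item[(ii)] In the algebraic adiabatic limit, the relative S matrices generate a
net that satisfies isotony, locality and de~Sitter covariance.
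\item[(iii)] The Bogoliubov series for the vertex operators, smeared with any
$h\in\cG$, and for the field, smeared with any test function, converge strongly
on $D$. Their sums satisfy the Sine--Gordon equation.
\end{enumerate}
The cutoffs of Ref.~\cite{CFM} correspond to $q=2/(1-b)$. The $k$-th order of the
S matrix is bounded there by $C^k(k!)^{-(1-b)/2}$, and here by $C^k(k!)^{-(1-b)}$.
One correction is needed: covariance holds when the vertex operators carry a factor
$(\sin\tau)^b$, which is absent in Ref.~\cite{CFM}. This factor can be absorbed in
$g$, so that all other statements hold with either normalization (see
Sec.~\ref{sec:causal}).

From the earlier proofs we keep the passage to null coordinates and H\"older's
inequality. The rest is shortened in three ways. First, each charge is only
compared with its nearest neighbour in each null coordinate. The resulting bound
does not depend on the signs of the charges, and it is integrated at once because
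points on a circle can be ordered. Second, with a UV cutoff the S matrix is an
ordinary Dyson series of bounded operators, so that unitarity is inherited in a
strong limit. Third, the Yang--Feldman equation~\cite{YF} expresses the interacting
field by vertex operators, so that the field needs no estimate of its own.

Nearest-neighbour bounds are well known in statistical mechanics. They go back to
Onsager~\cite{On}, and Gunson and Panta~\cite{GP} combined them with Dirichlet
integrals to bound the two-dimensional Coulomb gas. The closest results are those
of Junnila, Saksman and Webb~\cite[Thm.~1.3]{JSW}, \cite[Thm.~7.1]{JSW2} on
imaginary multiplicative chaos; see also~\cite[Lemma~6.1]{AJJ} for the circle
and~\cite{LRV} for a refinement. The estimate of Sec.~\ref{sec:circle} is a case of
these, and we claim no novelty for it as a statement. We prove it directly, using
P\'olya's representation of a convex function by triangles~\cite{Po}. Our
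contribution is to show that it suffices for the whole Lorentzian construction. No
result of Ref.~\cite{CFM} is used as an input.

In Sec.~\ref{sec:free} we set up the free field and its vertex operators.
Sec.~\ref{sec:smatrix} contains the estimate and the proofs of (i) and (ii), and in
Sec.~\ref{sec:observables} we prove (iii).

\section{The free field on de~Sitter}
\label{sec:free}

\subsection{The spacetime}
\label{sec:geometry}

We use units in which the Hubble rate is $1$, and write
$S^1=\mathbb{R}/2\pi\mathbb{Z}$. De~Sitter spacetime $M=(0,\pi)\times S^1$ is
embedded in three-dimensional Minkowski space by
$X=(-\cos\tau,\cos\theta,\sin\theta)/\sin\tau$, and
\begin{equation}
\dd s^2=\frac{-\dd\tau^2+\dd\theta^2}{\sin^2\tau}\,,\qquad
\dd\mu=\frac{\dd\tau\dd\theta}{\sin^2\tau}\,.
\end{equation}
The null coordinates $u=\tau-\theta$ and $v=\tau+\theta$ map $M$ injectively into
$S^1\times S^1$, with $\dd\tau\dd\theta=\frac12\dd u\dd v$. The invariant
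$z(x,x')=X(x)\cdot X(x')$ factorizes in these coordinates:
\begin{equation}
\label{eq:z}
\abs{2-2z(x,x')}
=\frac{4}{\sin\tau\sin\tau'}\abs{\sin\frac{u-u'}{2}\,\sin\frac{v-v'}{2}}\,.
\end{equation}
A symmetry $\Lambda\in SO_0(1,2)$ acts linearly on $X$, whose Euclidean length lies
between $1/\sin\tau$ and $\sqrt2/\sin\tau$. For each $\Lambda$ we therefore have
\begin{equation}
\label{eq:ratio}
\sup_{x\in M}\abs{\ln\sin\tau(\Lambda x)-\ln\sin\tau(x)}<\infty\,.
\end{equation}
In particular, $g\mapsto g\circ\Lambda^{-1}$ preserves $\cG$.

\subsection{States and symmetries}

On the Fock space over $\ell^2(\mathbb{Z})$ with vacuum $\vac$, the free field is
$\hat\phi=\sum_n(\hat a_n\phi_n+\hat a_n^\dagger\phi_n^*)$ with the
modes~\cite{AF,KG,CFM}
\begin{equation}
\phi_n=\frac{\e^{-\ii\abs{n}\tau+\ii n\theta}}{\sqrt{4\pi\abs{n}}}\quad(n\neq0)\,,
\qquad \phi_0=\frac\alpha2-\ii B\,,\qquad B\equiv\frac{\tau-\pi/2}{2\pi\alpha}\,.
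\end{equation}
We write $(f,\psi)=\int f\psi\dd\mu$ and $\hat\phi(f)=(f,\hat\phi)$. For
$0<\abs{s}<2\pi$ one has
$\sum_{n\geq1}\e^{-\ii ns}/n=-\ln\abs{2\sin(s/2)}-\frac\ii2(\pi\sgn s-s)$. With
\eqref{eq:z}, this gives the two-point function
\begin{gather}
\label{eq:twopoint}
W(x,y)=W_0(x,y)+A(x)+A(y)+B(x)B(y)\,,\\
W_0\equiv-\frac1{4\pi}\ln\abs{2-2z}+\frac\ii2\Delta\,,\qquad
A\equiv\frac{\alpha^2}{8}-\frac1{4\pi}\ln\sin\tau\,.
\end{gather}
Here $\ii\Delta(x,y)=[\hat\phi(x),\hat\phi(y)]$, and $\Delta(x,y)$ equals
$-\frac12$, $\frac12$ or $0$ if $x$ is in the future of $y$, in its past, or
spacelike to it.

The function $W_0$ is de~Sitter invariant. Near the diagonal, $2-2z$ is the squared
geodesic distance times a smooth positive function, so $W_0$ and $W$ are of
Hadamard form. If $W$ is invariant under $\Lambda$, differentiating
\eqref{eq:twopoint} once in each argument gives $\dd(\tau\circ\Lambda)=\pm\dd\tau$,
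which forces $\Lambda$ to be a rotation. Thus every state $\vac$ breaks the boosts.

The symmetries are nevertheless implemented by unitaries. As $f$ runs over the real
test functions, $\xi_f=\hat\phi(f)\vac$ runs over all rapidly decreasing sequences,
since every smooth solution of $\nabla^2\psi=0$ has the form $\Delta f$. From
\eqref{eq:twopoint} we obtain
\begin{equation}
\norm{\xi_{f\circ\Lambda^{-1}}}^2-\norm{\xi_f}^2
=2(f,1)(f,A\circ\Lambda-A)+(f,B\circ\Lambda)^2-(f,B)^2\,.
\end{equation}
Because $\nabla^2B=0$ and $\nabla^2A$ is constant, $f$ is paired here only with
smooth solutions. Expanding these in modes shows that each pairing is a bounded
functional of $\xi_f$. Hence $T\colon\xi_f\mapsto\xi_{f\circ\Lambda^{-1}}$ extends
to a bounded, invertible, real-linear symplectic map, and $T^{\mathrm t}T-1$ has
finite rank. (The transpose refers to the real part of the scalar product.) By
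Shale's theorem~\cite{Sh}, such a map is unitarily implemented whenever
$T^{\mathrm t}T-1$ is Hilbert--Schmidt. We thus have unitaries with
$U_\Lambda\hat\phi(x)U_\Lambda^\dagger=\hat\phi(\Lambda x)$.

Let $D$ be the span of the unit vectors
\begin{equation}
\label{eq:vectors}
\Psi=U_\Lambda^\dagger\,\e^{\ii\hat\phi(f)}\vac\,,\qquad
f\text{ a real test function}\,.
\end{equation}
From now on $\Psi$ denotes a vector of this form. Its state is Gaussian, with
truncated two-point function $W(\Lambda x,\Lambda y)$ and mean
$\varphi(\Lambda x)$, where $\varphi=-\Delta f$ is smooth and real.

The vectors with $\Lambda=1$ are the coherent vectors, and their span is already
dense. We will use that a bounded operator $Y$ is determined by its expectation
values in them. Indeed, they are multiples of the exponential vectors
$\exp(\ii\xi_f)$, and $\langle\exp\xi,Y\exp\eta\rangle$ is antiholomorphic in $\xi$
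and holomorphic in $\eta$. It is therefore fixed by its values for $\xi=\eta$.

\subsection{Vertex operators}

Let $\hat\phi_\epsilon$ be the field with its $n$-th mode multiplied by
$\e^{-\abs{n}\epsilon/2}$. This is the average of $\hat\phi$ over rotations
$\theta\to\theta+s$ with a probability density $P_\epsilon(s)$, the Poisson kernel.
Each $\hat\phi_\epsilon(x)$ is of the form $\hat\phi(f)$ with $f$ real. For
$\sigma=\pm1$ we define
\begin{equation}
\label{eq:vertex}
V^\epsilon_\sigma(x)\equiv\Big(\frac{\sin\tau}{1-\e^{-\epsilon}}\Big)^{b}
\,\e^{\ii\sigma\beta\hat\phi_\epsilon(x)}\,,
\end{equation}
which is a multiple of a unitary operator. The average of $W_0$ over both of its
arguments equals $\frac1{2\pi}\ln[\sin\tau/(1-\e^{-\epsilon})]$ at coinciding
points. Hence \eqref{eq:vertex} is normal ordered with respect to the invariant
kernel $W_0$, as in the covariant prescription of Ref.~\cite{HW}.

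Let $\av$ denote the average over independent rotations of the points
$x_1,\dots,x_n$, with densities $P_{\epsilon_1},\dots,P_{\epsilon_n}$, and let
$Q=\sum_j\sigma_j$. The Weyl relations and \eqref{eq:twopoint} give
\begin{equation}
\label{eq:K}
\begin{split}
K&\equiv\big\langle\Psi,V^{\epsilon_1}_{\sigma_1}(x_1)\cdots
V^{\epsilon_n}_{\sigma_n}(x_n)\Psi\big\rangle\\
&=\exp\Big[\ii\beta\sum_j\sigma_j\av\,\varphi(\Lambda x_j)
-\beta^2\sum_{i<j}\sigma_i\sigma_j\av\,W_0(x_i,x_j)\\
&\qquad\quad-\beta^2Q\sum_j\sigma_j\av\,A(\Lambda x_j)
-\frac{\beta^2}{2}\Big(\sum_j\sigma_j\av\,B(\Lambda x_j)\Big)^2\Big]\,,
\end{split}
\end{equation}
where the prefactors in \eqref{eq:vertex} have cancelled the terms of $W_0$ with
$i=j$. At fixed times, $W_0$ is integrable in the angle and continuous off the light
cone. So as all $\epsilon_j\to0$, $K$ converges almost everywhere to the same
expression without $\av$. The order of the operators enters only through $\Delta$,
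and in particular does not affect $\abs{K}$.

\section{The interaction and the \texorpdfstring{$S$}{S} matrix}
\label{sec:smatrix}

The regularized interaction is $S^\epsilon_{\mathrm{int}}=V_+^\epsilon(g)+
V_-^\epsilon(g)$, where $V^\epsilon_\sigma(g)=\int gV^\epsilon_\sigma\dd\mu$. Let
$\cT$ arrange factors from left to right by decreasing $\tau$. The $k$-th order of
the S matrix is the limit $\epsilon\to0$ of the bounded operator
\begin{equation}
\label{eq:Sk}
\hat S^\epsilon_k(g)\equiv\frac{\ii^k}{k!}\sum_{\sigma_1,\dots,\sigma_k=\pm1}
\int\cT\big[V^\epsilon_{\sigma_1}(x_1)\cdots V^\epsilon_{\sigma_k}(x_k)\big]
\prod_{j=1}^kg(x_j)\dd\mu(x_j)\,.
\end{equation}
The existence of this limit and the convergence of the sum over $k$ will both follow
from the next estimate. Below, $C$ denotes constants that depend only on $b$ and $q$
(in Sec.~\ref{sec:circle}, on $c$) and may change from line to line.

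\subsection{A bound for charges on a circle}
\label{sec:circle}

Place charges $\sigma_j=\pm1$ at distinct points $y_1,\dots,y_n\in S^1$, and let
$d_{ij}\in(0,\pi]$ be their distances along the circle. We show that for $0<c<1$
\begin{equation}
\label{eq:main}
\int_{(S^1)^n}E(y)^c\dd^ny\leq C^n(n!)^{c/2}\,,\qquad
E(y)\equiv\prod_{i<j}\Big(\sin\frac{d_{ij}}2\Big)^{\sigma_i\sigma_j}\,.
\end{equation}
The case $n=1$ is trivial. For $n\geq2$, let $r_j=\min_{i\neq j}d_{ij}$.

Fix $t\in(0,\pi]$, and let $\chi_j$ be the indicator function of the arc of length
$t$ centred at $y_j$. Two such arcs overlap in a length $(t-d_{ij})_+$, which
vanishes unless both $r_i<t$ and $r_j<t$. Therefore
\begin{equation}
\label{eq:square}
0\leq\int_{S^1}\Big(\sum_{j\colon r_j<t}\sigma_j\chi_j\Big)^2
=t\,\#\{j\colon r_j<t\}+2\sum_{i<j}\sigma_i\sigma_j(t-d_{ij})_+\,.
\end{equation}
The function $\ell(d)=-\ln\sin(d/2)$ is convex with $\ell(\pi)=\ell'(\pi)=0$, so
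Taylor's formula reads $\ell(d)=\int_0^\pi(t-d)_+\ell''(t)\dd t$. Integrating
\eqref{eq:square} against $\ell''(t)\dd t$, we obtain
\begin{equation}
\label{eq:onsager}
2\ln E\leq\sum_j\int_{r_j}^\pi t\,\ell''(t)\dd t
=\sum_j\Big[\frac{r_j}2\cot\frac{r_j}2+\ell(r_j)\Big]
\leq\sum_j\ln\frac{\e\pi}{r_j}\,.
\end{equation}

It remains to integrate $\prod_jr_j^{-c/2}$. There are $(n-1)!$ cyclic orders of the
points. Fix one, relabel the points accordingly, and use as variables the position
of one point and the consecutive gaps $\delta_1,\dots,\delta_n$. These sum to
$2\pi$, and we set $\delta_0=\delta_n$. Since $r_j=\min(\delta_{j-1},\delta_j)$,
\begin{equation}
\prod_jr_j^{-c/2}\leq\prod_j\big(\delta_{j-1}^{-c/2}+\delta_j^{-c/2}\big)\,.
\end{equation}
The right-hand side is a sum of $2^n$ monomials $\prod_j\delta_j^{-c_j}$ with
$0\leq c_j\leq c$ and $\sum_jc_j=nc/2$. For each of them, Dirichlet's integral over
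the gaps gives
\begin{equation}
(2\pi)^{n-1-nc/2}\,\frac{\prod_j\Gamma(1-c_j)}{\Gamma(n-nc/2)}
\leq\frac{C^n}{\Gamma(n-nc/2)}\,.
\end{equation}
By Stirling's formula $(n-1)!/\Gamma(n-nc/2)\leq C^n(n!)^{c/2}$, which proves
\eqref{eq:main}.

\subsection{Convergence and unitarity}
\label{sec:series}

We first bound the correlation function \eqref{eq:K}. By \eqref{eq:z},
\begin{equation}
\prod_{i<j}\abs{2-2z(x_i,x_j)}^{b\sigma_i\sigma_j}
=2^{b(Q^2-n)}\,[E(u)E(v)]^b\prod_j(\sin\tau_j)^{b-bQ\sigma_j}\,.
\end{equation}
In the modulus of \eqref{eq:K} the phases drop out, and the last term of the
exponent is non-positive. The powers $(\sin\tau_j)^{-bQ\sigma_j}$ combine with the
term containing $A$ to a bounded factor, by \eqref{eq:ratio}. For
$\tilde K\equiv K/\prod_j(\sin\tau_j)^b$ we thus have
\begin{equation}
\lvert\tilde K\rvert\leq\kappa\exp\big(b\,\av\ln[E(u)E(v)]\big)\,,
\end{equation}
where $\kappa$ depends only on $b,n,Q,\alpha,\Lambda$, and we can take $\kappa=1$ if
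$Q=0$. Let $p=q/(q-1)$, so that $1<p<1/b$. Jensen's inequality gives
$\lvert\tilde K\rvert^p\leq\kappa^p\,\av[E(u)E(v)]^{bp}$. On integrating over $M^n$,
the average $\av$ disappears by rotation invariance, and the integral factorizes in
$u$ and $v$. By \eqref{eq:main} with $c=bp$,
\begin{equation}
\label{eq:Lp}
\lVert\tilde K\rVert_{L^p(M^n,\,\prod_j\dd\tau_j\dd\theta_j)}
\leq\kappa\,C^n(n!)^b\,,
\end{equation}
uniformly in the $\epsilon_j$. A sequence that is bounded in $L^p$ with $1<p<\infty$
and converges almost everywhere also converges weakly. Hence we may take the limit
$\epsilon_j\to0$ under any integral $\int K\prod_jg_j(x_j)\dd\mu(x_j)$ with
$g_j\in\cG$. By H\"older's inequality, such an integral is bounded by
$\kappa C^n(n!)^b\prod_j\norm{g_j}$. Both statements remain true if the order of the
operators depends measurably on the points.

Now let $\mathcal{P}$ be any such ordering rule for $k$ points, and consider
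\begin{equation}
\label{eq:ordered}
Y^\epsilon=\int\mathcal{P}\big[V^\epsilon_{\sigma_1}(x_1)\cdots
V^\epsilon_{\sigma_k}(x_k)\big]\prod_{j=1}^kg_j(x_j)\dd\mu(x_j)\,,
\qquad g_j\in\cG\,.
\end{equation}
Since $(V^\epsilon_\sigma)^\dagger=V^\epsilon_{-\sigma}$, the scalar product
$\langle Y^\epsilon\Psi,Y^{\epsilon'}\Psi\rangle$ is an integral of the above type
with $n=2k$ and $Q=0$. It has a limit as $\epsilon,\epsilon'\to0$ independently, so
$\lVert Y^\epsilon\Psi-Y^{\epsilon'}\Psi\rVert^2\to0$. Using
$(2k)!\leq4^k(k!)^2$, we conclude that
\begin{equation}
\label{eq:basic}
\lim_{\epsilon\to0}Y^\epsilon\Psi\ \text{ exists in norm, and }\quad
\norm{Y^\epsilon\Psi}\leq C^k(k!)^b\prod_{j=1}^k\norm{g_j}\,.
\end{equation}
The constant is independent of $\epsilon$, $\Psi$, $\alpha$, the signs and the
ordering.

Applied to \eqref{eq:Sk}, this shows that $\hat S_k(g)=\lim_{\epsilon\to0}\hat
S_k^\epsilon(g)$ exists on $D$, and that
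\begin{equation}
\label{eq:Sbound}
\lVert\hat S_k^\epsilon(g)\Psi\rVert\leq\frac{(2C\norm{g})^k}{(k!)^{1-b}}\,.
\end{equation}
As $b<1$, the series $\hat S(g)=\sum_k\hat S_k(g)$ converges strongly on $D$, and it
is there the limit of $\hat S^\epsilon(g)=\sum_k\hat S_k^\epsilon(g)$. The same
holds for the adjoints $\hat S_k^\epsilon(g)^\dagger$, which are also sums of terms
of the form \eqref{eq:ordered}.

For real $g$, the operator $\hat S^\epsilon(g)$ is the Dyson series of the bounded
self-adjoint generator $\int g\,(V_+^\epsilon+V_-^\epsilon)\dd\theta/\sin^2\tau$,
whose norm is integrable in $\tau$. It is therefore unitary. So
$\hat S^\epsilon(g)$ and its adjoint converge strongly on the whole Fock space. The
two limits are isometries and adjoint to each other, and hence $\hat S(g)$ is
unitary.

\subsection{Causal factorization and covariance}
\label{sec:causal}

In the rest of this section all cutoffs are real. Consider a product of vertex
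operators in which no point stands to the left of a point in its causal future. Then
$\Delta(x_i,x_j)=-\abs{\Delta(x_i,x_j)}$ for $i<j$. All such orderings therefore
have the same limiting correlation function $K^{\mathrm F}_\Psi$, which is
\eqref{eq:K} without $\av$ and with $\Delta$ replaced by $-\abs{\Delta}$. In
particular,
\begin{equation}
\label{eq:symbol}
\langle\Psi,\hat S(g)\Psi\rangle=\sum_{k=0}^\infty\frac{\ii^k}{k!}\int
\sum_{\sigma_1,\dots,\sigma_k}K^{\mathrm F}_\Psi(x_1,\dots,x_k)
\prod_{j=1}^kg(x_j)\dd\mu(x_j)\,.
\end{equation}
The kernels are ordinary functions, with no terms supported on diagonals. Our
time-ordered products are thus the extensions by continuity used in
Ref.~\cite{CFM}.

Call a measurable set $F$ a future set if $J^+(F)\subset F$. Write $g_+=g1_F$ and
$g_-=g-g_+$. We claim that
\begin{equation}
\label{eq:split}
\hat S(g)=\hat S(g_+)\hat S(g_-)\,.
\end{equation}
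By \eqref{eq:Sbound} and its analogue for the adjoint, the expectation value of the
right-hand side is the absolutely convergent sum
$\sum_{j,l}\lim_{\epsilon\to0}\langle\Psi,\hat S^\epsilon_j(g_+)\hat
S^\epsilon_l(g_-)\Psi\rangle$. No point outside $F$ lies in the future of a point of
$F$, so each term has the kernel $\sum_\sigma K_\Psi^{\mathrm F}$. This kernel is
symmetric, and the binomial theorem turns the sum into \eqref{eq:symbol}. Both sides
of \eqref{eq:split} are bounded and have the same expectation values in coherent
vectors, so they are equal.

Suppose next that $J^+(\supp f)\cap J^-(\supp h)=\emptyset$, and take
$F=J^+(\supp f)$. Applying \eqref{eq:split} to all four S matrices below gives
Bogoliubov's relation
\begin{equation}
\label{eq:factorization}
\hat S(g+f+h)=\hat S(g_++f)\hat S(g_-+h)=\hat S(g+f)\hat S(g)^{-1}\hat S(g+h)\,.
\end{equation}

Finally, let $\Psi$ be a coherent vector. Since $z$ and $\Delta$ are invariant,
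\eqref{eq:K} shows that
$K^{\mathrm F}_{U_\Lambda^\dagger\Psi}(x_1,\dots,x_k)=K^{\mathrm F}_\Psi(\Lambda
x_1,\dots,\Lambda x_k)$. Changing variables in \eqref{eq:symbol} and comparing
expectation values, we obtain
\begin{equation}
\label{eq:covariance}
U_\Lambda\hat S(g)U_\Lambda^\dagger=\hat S(g\circ\Lambda^{-1})\,.
\end{equation}
This completes the proof of (i).

The vertex operators of Ref.~\cite{CFM} are the limits of
$(\sin\tau)^{-b}V_\sigma^\epsilon$. The S matrix of that work is therefore our
$\hat S((\sin\tau)^{-b}g)$, and its convergence condition is
$(\sin\tau)^{-b}g\in\cG$ with $q=2/(1-b)$. By \eqref{eq:covariance}, a boost
multiplies the transformed cutoff of this S matrix by
$[\sin\tau(x)/\sin\tau(\Lambda^{-1}x)]^b$, a factor that is missing from the
transformation law stated there. For the net to be covariant, the constant coupling
must refer to the normalization \eqref{eq:vertex}.

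\subsection{The net of local algebras}

The relative S matrices are the unitaries
$\hat S_g(f)\equiv\hat S(g)^{-1}\hat S(g+f)$. We follow the algebraic adiabatic limit
of Brunetti and Fredenhagen~\cite{BF}. Since $\cG$ contains discontinuous functions,
each region has a distinguished cutoff, and no equivalence classes are needed.

Fix a real constant $G$. For a relatively compact open set $O$, let
$\hat O=J^+(O)\cap J^-(O)$ and $g_O=G1_{\hat O}\in\cG$. We define
$\mathfrak{A}_G(O)$ as the $C^*$-algebra generated by the $\hat S_{g_O}(f)$ with real
$f\in C_c^\infty(O)$.

Let $g\in\cG$ be any cutoff that equals $G$ on $\hat O$. The spacetime is the
disjoint union of $F=M\setminus J^-(O)$, $\hat O$ and $P=J^-(O)\setminus J^+(O)$.
Both $F$ and $F\cup\hat O=F\cup J^+(O)$ are future sets. Using \eqref{eq:split}
twice gives $\hat S(g+f)=\hat S(g1_F)\hat S(g_O+f)\hat S(g1_P)$, and hence
\begin{equation}
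\label{eq:conjugation}
\hat S_g(f)=\hat S(g1_P)^{-1}\,\hat S_{g_O}(f)\,\hat S(g1_P)
\qquad\text{for all real }f\in C_c^\infty(O)\,.
\end{equation}
All such cutoffs, including the smooth ones, thus give the same algebra up to
conjugation by a unitary that does not depend on $f$. This is the algebraic adiabatic
limit, and it remains to check the three axioms.

If $O_1\subset O_2$, then $g_{O_2}=G$ on $\hat O_1$. By \eqref{eq:conjugation}, the
assignment $\hat S_{g_{O_1}}(f)\mapsto\hat S_{g_{O_2}}(f)$ is a unitary conjugation,
and defines an injective $*$-homomorphism
$i_{O_2O_1}\colon\mathfrak{A}_G(O_1)\to\mathfrak{A}_G(O_2)$. On generators we see
that $i_{O_3O_2}\circ i_{O_2O_1}=i_{O_3O_1}$, which is isotony.

If $O_1,O_2\subset O$ are spacelike separated and contain the supports of $f$ and
$h$, then \eqref{eq:factorization} applies in both orders. It gives
$\hat S_{g_O}(f)\hat S_{g_O}(h)=\hat S_{g_O}(f+h)=\hat S_{g_O}(h)\hat S_{g_O}(f)$, so
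the images of $\mathfrak{A}_G(O_1)$ and $\mathfrak{A}_G(O_2)$ in $\mathfrak{A}_G(O)$
commute. This is locality.

Lastly, $g_O\circ\Lambda^{-1}=g_{\Lambda O}$, which is the only place where we use
that $G$ is constant. By \eqref{eq:covariance}, conjugation with $U_\Lambda$ maps
$\hat S_{g_O}(f)$ to $\hat S_{g_{\Lambda O}}(f\circ\Lambda^{-1})$. It is thus an
isomorphism $\alpha^O_\Lambda\colon\mathfrak{A}_G(O)\to\mathfrak{A}_G(\Lambda O)$,
and on generators we read off
\begin{equation}
\alpha_\Lambda^{O_2}\circ i_{O_2O_1}
=i_{\Lambda O_2,\Lambda O_1}\circ\alpha_\Lambda^{O_1}\,,\qquad
\alpha^{\Lambda'O}_\Lambda\circ\alpha^O_{\Lambda'}=\alpha^O_{\Lambda\Lambda'}\,.
\end{equation}
This is covariance, and (ii) is proved.

\section{Interacting observables}
\label{sec:observables}

Interacting observables are defined by the Bogoliubov formula
$[\mathcal{O}(h)]_{\mathrm{int}}=\hat S(g)^{-1}\cT[\mathcal{O}(h)\otimes
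\e_\otimes^{\ii S_{\mathrm{int}}}]$, for real $g\in\cG$. Its $k$-th order is the
limit $\epsilon\to0$ of
\begin{equation}
\label{eq:bogoliubov}
[\mathcal{O}(h)]^\epsilon_k\equiv\sum_{l=0}^k\hat S_l^\epsilon(g)^\dagger
R^\epsilon_{k-l}[\mathcal{O}(h)]\,,\qquad
R^\epsilon_m[\mathcal{O}(h)]\equiv\frac{\ii^m}{m!}\,
\cT\big[\mathcal{O}^\epsilon(h)\otimes(S^\epsilon_{\mathrm{int}})^{\otimes m}\big]\,,
\end{equation}
where $\mathcal{O}^\epsilon$ is $V_\sigma^\epsilon$ or $\hat\phi_\epsilon$.

\subsection{Convergence of the series}

For $\mathcal{O}=V_\sigma$ and $h\in\cG$, each $l$ and each of the $2^k$ choices of
signs contributes a term of the form \eqref{eq:ordered} with $k+1$ factors. Since
$\sum_l1/[l!(k-l)!]=2^k/k!$, it follows from \eqref{eq:basic} that the limit
$\epsilon\to0$ exists on $D$, and that
\begin{equation}
\label{eq:Vbound}
\norm{[V_\sigma(h)]^\epsilon_k\Psi}
\leq C\norm{h}\,(4C\norm{g})^k\,\frac{[(k+1)!]^b}{k!}\,.
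\end{equation}
This is summable, so the series for $[V_\sigma(h)]_{\mathrm{int}}$ converges strongly
on $D$. Its sum is indeed the product in the Bogoliubov formula. For $\epsilon>0$ all
series converge in operator norm, so they can be multiplied. In the limit,
$\sum_mR_m^\epsilon\Psi$ converges by \eqref{eq:basic}, while the unitaries
$\hat S^\epsilon(g)^\dagger$ converge strongly to $\hat S(g)^{-1}$.

For $\mathcal{O}=\phi$ and any test function $h$, we move $\hat\phi_\epsilon(y)$ to
the right end of the time-ordered product. It passes the vertex operators at earlier
times, and
$[\hat\phi_\epsilon(y),V_\sigma^\epsilon(x)]=-\sigma\beta\,\av\Delta(y,x)\,
V_\sigma^\epsilon(x)$. Hence, on $D$,
\begin{gather}
R^\epsilon_m[\phi(h)]=\hat S^\epsilon_m(g)\,\hat\phi_\epsilon(h)
-\ii\beta\sum_{\sigma=\pm1}\sigma R^\epsilon_{m-1}[V_\sigma(gh_*^\epsilon)]\,,\\
h_*^\epsilon(x)\equiv\int_{\tau(y)>\tau(x)}\av\Delta(y,x)\,h(y)\dd\mu(y)\,,
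\end{gather}
with $R^\epsilon_{-1}=0$. As $\hat S^\epsilon(\lambda g)$ is unitary for all real
$\lambda$, we have $\sum_l\hat S_l^\epsilon(g)^\dagger\hat
S^\epsilon_{k-l}(g)=\delta_{k,0}$. So $[\phi(h)]_0^\epsilon=\hat\phi_\epsilon(h)$,
and for $k\geq1$
\begin{equation}
[\phi(h)]^\epsilon_k
=-\ii\beta\sum_{\sigma=\pm1}\sigma\,[V_\sigma(gh_*^\epsilon)]^\epsilon_{k-1}\,.
\end{equation}
By rotation invariance, the averages can be moved onto $h$. Therefore
$\hat\phi_\epsilon(h)\Psi\to\hat\phi(h)\Psi$, and $h_*^\epsilon$ converges uniformly
to the bounded function
\begin{equation}
h_*(x)=-\frac12\int_{J^+(x)}h\dd\mu\,.
\end{equation}
It follows that $gh_*^\epsilon\to gh_*$ in $\cG$. By \eqref{eq:Vbound}, the series
for the field converges strongly on $D$, and its sum satisfies the Yang--Feldman
equation
\begin{equation}
\label{eq:yf}
[\hat\phi(h)]_{\mathrm{int}}=\hat\phi(h)-\ii\beta\,[V_+(gh_*)]_{\mathrm{int}}
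+\ii\beta\,[V_-(gh_*)]_{\mathrm{int}}\,.
\end{equation}

\subsection{The field equation}

We replace $h$ by $\nabla^2h$ in \eqref{eq:yf}. The free term vanishes. Moreover,
$\nabla^2h\dd\mu=-2\,\partial_u\partial_vh\dd u\dd v$, and the cone $J^+(x)$ does not
wrap around the circle because $\tau$ ranges over an interval of length $\pi$.
Integrating in $u$ and $v$ gives $(\nabla^2h)_*=h$. Hence, on $D$,
\begin{equation}
[\hat\phi(\nabla^2h)]_{\mathrm{int}}+\ii\beta\,[V_+(gh)]_{\mathrm{int}}
-\ii\beta\,[V_-(gh)]_{\mathrm{int}}=0\,.
\end{equation}
This is the smeared form of the equation $\nabla^2\phi-2\beta g\sin(\beta\phi)=0$
that follows from \eqref{eq:action}, and (iii) is proved.

\section{Conclusion and outlook}

We have derived the de~Sitter Sine--Gordon model for $\beta^2<4\pi$ from the
inequality \eqref{eq:square}. It leads to the bound \eqref{eq:basic} for arbitrarily
ordered products of vertex operators. The S matrix, the net and the interacting
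observables then require no further estimate.

The bound \eqref{eq:main} uses only $\sigma_j^2\leq1$, and so holds for all real
charges in $[-1,1]$. It may therefore be useful for interactions with several
frequencies, where the Cauchy identity does not apply directly. We have not treated
the stress tensor, which needs further renormalization~\cite{FC}, nor the limit
$g\to\text{const}$ of the operators themselves, since non-zero constants do not
belong to $\cG$.

\end{document}
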